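\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\htop}{h_{\mathrm{top}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Entropy and complex time singularities]{Entropy and complex time
singularities of analytic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Painlev\'e property, entropy, meromorphic solution, complete
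holomorphic vector field, power spectrum}
\subjclass[2020]{Primary 34M05, 37A35; Secondary 32M25, 37J30}

\begin{abstract}
We prove that an analytic differential equation whose solutions are
meromorphic functions of complex time has zero topological entropy on
every compact invariant set. Thus the Painlev\'e property, in the form
used by Kowalevski, excludes chaos. More precisely, if an analytic flow
in dimension $d$ has an ergodic measure of entropy $h$, and almost every
solution continues meromorphically to the strip $|\Im t|<\tau$, then
$h\leq(d-1)\pi/(4\tau)$. The constant is attained in every odd dimension
$d\geq3$. It follows that complete holomorphic vector fields on Stein
manifolds have zero entropy on compact invariant sets, and that the
entropy of an analytic signal limits the decay of its power spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s.1}

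This paper concerns the relation between the real dynamics of an
analytic differential equation and the singularities of its solutions
in complex time. It has long been expected that an equation whose
solutions have no singularities other than poles cannot be chaotic. We
prove this, with chaos understood as positive entropy, by means of a
sharp inequality between the entropy and the width of the strip in
which the solutions are meromorphic. The results are formulated first,
and earlier work is reviewed in Subsection \ref{s.1.2}.

\subsection{Statements of the main results}\label{s.1.1}

\subsubsection{Analytic flows and strips of meromorphy}

The following data are fixed throughout.

\begin{nota}\label{n.1.1}
Let $M$ be a real analytic manifold of dimension $d\geq2$, and let $v$
be a real analytic vector field on $M$ with local flow $\varphi_t$. Let
$K\subset M$ be a compact set such that the orbits through $K$ exist
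and remain in $K$ for all $t\in\R$. An \textbf{observable} is a real
analytic map $F=(F^1,\dots,F^n):M\to\R^n$. For $x\in K$ we write
\[
F_x(t):=F(\varphi_t x),\qquad t\in\R .
\]
We call $F$ \textbf{generating} if $x\mapsto F_x$ is injective on $K$.
\end{nota}

In the main example $M$ is an open subset of $\R^d$ and $F$ is the
inclusion, so that $F_x$ is the solution of $\dot x=v(x)$ starting at
$x$.

\begin{df}[Width of meromorphy]\label{d.1.2}
For $x\in K$, let $\tau_F(x)\in(0,\infty]$ be the supremum of those
$W>0$ for which every component of $F_x$ extends to a meromorphic
function on the strip
\[
\Sigma_W:=\{z\in\C:|\Im z|<W\}.
\]
\end{df}

The function $\tau_F$ is constant along orbits, and it is Borel
measurable by Lemma \ref{l.2.3}. If $\mu$ is an ergodic invariant
probability measure for the flow on $K$, then $\tau_F$ is therefore
equal $\mu$--a.e. to a constant, which we denote by $\tau_F(\mu)$.

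\begin{df}[Entropy of an observable]\label{d.1.3}
Let $\mathcal B_F$ be the $\sigma$--algebra on $K$ generated by the
maps $F\circ\varphi_t$, $t\in\R$. We write $h_\mu(F)$ for the
Kolmogorov--Sinai entropy of $\varphi_1$ on $(K,\mathcal B_F,\mu)$.
\end{df}

When $F$ is generating, $\mathcal B_F$ is the Borel $\sigma$--algebra
and $h_\mu(F)$ is the entropy of the flow.

\subsubsection{The entropy inequality}

Our main theorem is proved in Section \ref{s.6}.

\begin{thm}[The entropy inequality]\label{t.1.4}
For every observable $F$ and every ergodic invariant probability
measure $\mu$ on $K$,
\begin{equation}\label{e.1.1}
h_\mu(F)\leq\frac{(d-1)\,\pi}{4\,\tau_F(\mu)}.
\end{equation}
In particular, $h_\mu(F)=0$ if $\tau_F(\mu)=\infty$.
\end{thm}

No hypothesis is made on the number or order of the poles, on the
growth of the continuations, or on their dependence on the initial
point. The constant in Eq. \eqref{e.1.1} depends on nothing but the
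dimension.

\begin{prop}[Sharpness]\label{p.1.5}
For every odd $d\geq3$ there are a compact $M=K$, a vector field $v$, a
generating observable $F$, and an ergodic measure $\mu$ of positive
entropy for which equality holds in Eq. \eqref{e.1.1}.
\end{prop}

\subsubsection{The Painlev\'e property and holomorphic flows}

We say that the equation $\dot x=v(x)$ on an open subset of $\R^d$ has
the \emph{Painlev\'e property} if each of its solutions extends to a
meromorphic function on $\C$. Let $\htop(K)$ denote the topological
entropy of $\varphi_1$ on $K$.

\begin{thm}[The Painlev\'e property excludes chaos]\label{t.1.6}
If $F$ is generating, then
\begin{equation}\label{e.1.2}
\htop(K)\leq\frac{(d-1)\,\pi}{4\inf_{x\in K}\tau_F(x)}.
\end{equation}
In particular, an analytic equation with the Painlev\'e property has
zero topological entropy on every compact invariant set, and none of
its hyperbolic periodic orbits has a transverse homoclinic orbit.
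\end{thm}

Read in the other direction, the theorem produces singularities. For
instance, if an analytic system in $\R^3$ has a compact invariant set
of entropy $h>0$, then for every $W>\pi/(2h)$ some solution in that set
has no meromorphic continuation to $\Sigma_W$.

\begin{thm}[Holomorphic flows]\label{t.1.7}
Let $X$ be a complex manifold which admits an injective holomorphic map
into a complex projective space; for example, $X$ may be $\C^n$, a
Stein manifold, or a quasi-projective manifold. Let
$\{\varphi_z\}_{z\in\C}$ be the flow of a complete holomorphic vector
field on $X$. Then $\varphi_1$ has zero topological entropy on every
compact set $K_0\subset X$ with $\varphi_1(K_0)=K_0$.
\end{thm}

Some hypothesis on $X$ is needed. The diagonal subgroup acts with
positive entropy on every compact quotient of $SL_2(\C)$ by a lattice.

\subsubsection{Power spectra}

The \emph{power spectrum} of a scalar observable $f$ is the finite
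measure $\sigma_f$ on $\R$ determined by
\[
\int_K f\cdot(f\circ\varphi_t)\,d\mu=\int_\R e^{it\xi}\,d\sigma_f(\xi).
\]
Its even moments are the squared $L^2(\mu)$--norms of the derivatives
$v^jf$, and so they control the Taylor series of the functions $f_x$.

\begin{cor}[Decay of the power spectrum]\label{c.1.8}
If $\mu$ is ergodic and $h_\mu(f)>0$, then
\[
\int_\R e^{a|\xi|}\,d\sigma_f(\xi)=\infty
\quad\text{for all }a>\frac{(d-1)\,\pi}{2\,h_\mu(f)}.
\]
\end{cor}

Proposition \ref{p.1.5}, Theorems \ref{t.1.6} and \ref{t.1.7}, and
Corollary \ref{c.1.8} are proved in Section \ref{s.7}.

\subsection{Discussion}\label{s.1.2}

S.~Kowalevski \cite{Kow} found her integrable top by asking when the
solutions of the rigid body equations are meromorphic in complex time.
Her requirement later became a standard test for distinguishing regular
from chaotic systems; see \cite{TW,BSV} and the survey \cite{RGB}. The
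problem of justifying it is discussed in V.~Kozlov's book \cite{Koz}.
The rigorous results known to us are of two kinds. Some treat small
perturbations of integrable systems and relate the splitting of
separatrices to the branching of solutions, as in the work of S.~Ziglin
\cite{Zig} and of A.~Goriely and M.~Tabor \cite{GT}. Others concern
algebraically integrable systems, as in the work of M.~Adler and P.~van
Moerbeke \cite{AvM}. To our knowledge it was not known, even for
polynomial vector fields on $\R^3$, whether the Painlev\'e property is
compatible with positive entropy. Theorem \ref{t.1.6} settles this
dynamical form of the problem. It makes no assertion about first
integrals.

The return maps of the sixth Painlev\'e equation can have positive
entropy, as K.~Iwasaki and T.~Uehara \cite{IU} have shown. This is
consistent with Theorem \ref{t.1.6}, since that equation has fixed
branch points and its solutions are in general not meromorphic on a
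whole plane.

Holomorphic flows on $\C^2$ are strongly constrained by the work of
M.~Suzuki \cite{Suz}, and their time one maps were studied by
G.~Buzzard and J.~Forn{\ae}ss \cite{BF}. No comparable structure theory
is available in higher dimensions. The closest precedents for the form
of Eq. \eqref{e.1.1} come from the Serre problem. Following G.~Coeur\'e
and J.-J.~Loeb \cite{CL}, D.~Zaffran \cite{Zaf} determined when a bundle
over an annulus with monomial monodromy is Stein, in terms of the
product of the modulus and the logarithm of the spectral radius. The
example in Proposition \ref{p.1.5} is a real form of such a bundle. For
geodesic flows with an entire Grauert tube, X.~Chen \cite{Che} has
bounded the growth of the number of geodesics by using the special
structure of Jacobi fields.

In the physics literature, U.~Frisch and R.~Morf \cite{FM} related the
decay of power spectra to complex time singularities, and D.~Sigeti
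\cite{Sig} compared the decay rate numerically with the positive
Lyapunov exponents. A bound on the growth of operators in terms of the
same rate is given in \cite{PCASA}.

The principle that polynomial degree controls entropy goes back to
M.~Gromov \cite{Gro}. Because of the poles we do not approximate the
flow by polynomials. Instead we show that multiplication by
$F\circ\varphi_t$ raises the degree of \emph{most} polynomials by at
most about $e^{\pi|t|/(2\tau)}$, and that this weaker property suffices
for counting orbits. Among the borrowed tools are interpolation
determinants (compare \cite{BP}), the rescaling of vectors to isotropic
position due to F.~Barthe \cite{Bar} and J.~Forster \cite{For}, and
A.~Katok's \cite{Kat} count of orbits in the Hamming metric.

\section{Solutions in complex time}\label{s.2}

Multiplying $F$ by a positive constant changes neither side of Eq.
\eqref{e.1.1}. Until the end of Section \ref{s.6} we therefore assume
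that $|F|\leq1$ on $K$.

\begin{lem}\label{l.2.1}
There exists $W_0\in(0,1]$ such that, for all $x\in K$, the components
of $F_x$ extend holomorphically to $\Sigma_{W_0}$ and are bounded there
by $2$.
\end{lem}

\begin{proof}
The map $(t,x)\mapsto F(\varphi_tx)$ is real analytic near
$\{0\}\times K$. By compactness, for some $W_0\in(0,1]$ every $F_x$ has
such an extension to the disc $|z|<W_0$. Since
$F_x(s+t)=F_{\varphi_sx}(t)$, the same is true on every disc of radius
$W_0$ with real center. These extensions agree on overlaps.
\end{proof}

\begin{nota}\label{n.2.2}
For $a,W>0$ let $R(a,W):=\{z:|\Re z|<a,\ |\Im z|<W\}$. For
$\ell,N\in\N$ let $K(\ell,W,N)$ be the set of $x\in K$ for which there
is a monic polynomial $q_x$ such that
\begin{enumerate}
\item $\deg q_x\leq N$, and the zeros of $q_x$ lie in
$\{z:|z|\leq N,\ |\Im z|\geq W_0\}$;
\item each component of $q_xF_x$ extends holomorphically to
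$R(\ell+4,W)$ and is bounded there by $N$.
\end{enumerate}
\end{nota}

\begin{lem}\label{l.2.3}
The sets $K(\ell,W,N)$ are closed and increase with $N$. Their union
over $N$ contains $\{\tau_F>W\}$. Moreover, $\tau_F$ is Borel
measurable.
\end{lem}

\begin{proof}
Suppose $x_i\in K(\ell,W,N)$ and $x_i\to x$. Along a subsequence the
$q_{x_i}$ converge to a polynomial $q$ satisfying item 1. By Montel's
theorem we may assume that the extensions of $q_{x_i}F_{x_i}$ converge
locally uniformly, and the limit extends $qF_x$. Hence the set is
closed. Monotonicity in $N$ is clear.

If $\tau_F(x)>W$, then $F_x$ has finitely many poles in the closure of
$R(\ell+4,W)$, and none in $\Sigma_{W_0}$. Choosing $q_x$ to cancel
these poles shows that $x\in K(\ell,W,N)$ for large $N$. Consequently
$\tau_F(x)\geq a$ if and only if $x\in\bigcup_NK(\ell,W,N)$ for all
$\ell\in\N$ and all rational $W\in(0,a)$. This gives measurability.
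\end{proof}

The next lemma is a form of the two constants theorem (see \cite{Ran}).
It is the source of the factor $\pi/\tau$ in Eq. \eqref{e.1.1}.

\begin{lem}[Propagation of smallness]\label{l.2.4}
Let $0<w<W$. There exists $c(w,W)\in(0,1]$ with the following property.
If $\ell\in\N$, $u\leq0$ is subharmonic on $R(\ell+3,W)$, and
$u\leq-1$ on $[-1,1]$, then
\[
u\leq-c(w,W)\,e^{-\pi\ell/(2w)}\quad\text{on }[-\ell-1,\ell+1].
\]
\end{lem}

\begin{proof}
Let $g$ solve the Dirichlet problem on $R(3,W)\setminus[-1,1]$ with the
value $1$ on the slit and $0$ on the outer boundary. Then $g$ is
continuous and positive on $R(3,W)$, and $u\leq-g$ there by the maximum
principle. Hence $u(iy)\leq-c_0$ for $|y|\leq w$, where $c_0\in(0,1]$
depends only on $w$ and $W$.

Put $\kappa:=\pi/(2w)$. On the rectangle $0\leq x\leq\ell+2$,
$|y|\leq w$, we have
\[
u(x+iy)\leq-c_0\cos(\kappa y)\,
\frac{\sinh\kappa(\ell+2-x)}{\sinh\kappa(\ell+2)},
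\]
because the right side is harmonic and the inequality holds on the
boundary. For $y=0$ and $x\leq\ell+1$ this gives the assertion with
$c(w,W)=2c_0e^{-2\kappa}\sinh\kappa$. Negative $x$ are treated by
reflection.
\end{proof}

\section{Polynomials on finite sets}\label{s.3}

There is no dynamics in this section. Its goal is Theorem \ref{t.3.5},
which bounds the number of points that can be told apart by functions
which nearly respect the filtration by degree. Fix $D\in\N$.

\begin{nota}\label{n.3.1}
Let $\Pol_j$ be the space of real polynomials on $\R^D$ of degree at
most $j$. For a finite set $S\subset\R^D$, let $\Pol_j(S)$ be the space
of their restrictions to $S$, and let $r_j(S):=\dim\Pol_j(S)$. A
\textbf{weight} $\rho:S\to(0,\infty)$ defines the inner product
\[
\langle f,g\rangle:=\sum_{y\in S}f(y)g(y)\rho(y)
\]
on $\R^S$, with orthonormal basis $\delta_y:=\rho(y)^{-1/2}1_{\{y\}}$.
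We write $\Pi_j$ for the orthogonal projection onto $\Pol_j(S)$, and
$\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. A function on $S$ is
identified with the operator of multiplication by it.
\end{nota}

\begin{df}[Banded functions]\label{d.3.2}
Let $E\subset\R^D$ be finite, $k\in\N$, and $\eta>0$. A function
$f:E\to[-1,1]$ is $(k,\eta)$--\textbf{banded} if
\begin{equation}\label{e.3.1}
\|(I-\Pi_{j+k})\,f\,\Pi_j\|_{\HS}^2\leq\eta\,|S|
\end{equation}
for every nonempty $S\subset E$, every weight on $S$, and every
$j\geq0$.
\end{df}

If $f$ is the restriction of a polynomial of degree $k$, the left side
of Eq. \eqref{e.3.1} vanishes.

\subsection{The choice of a subset and a weight}

\begin{lem}[Doubling]\label{l.3.3}
For every finite $S\subset\R^D$ and $j\geq0$, we have
$r_{2j}(S)\leq2^Dr_j(S)$.
\end{lem}

\begin{proof}
Order the monomials first by degree and then lexicographically. Call
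$y^\alpha$ standard if its restriction to $S$ is not a linear
combination of the restrictions of earlier monomials. The standard
monomials of degree at most $j$ form a basis of $\Pol_j(S)$. The order
is compatible with multiplication, so every divisor of a standard
monomial is standard. Halving the exponents and rounding down therefore
maps the standard monomials of degree at most $2j$ to those of degree
at most $j$. This map is at most $2^D$ to one.
\end{proof}

The variational argument in the next proof is the one used for
isotropic position in \cite{Bar}; see also \cite{For}.

\begin{lem}\label{l.3.4}
Let $L:=2^{D+1}$ and $J\in\N$. If $E\subset\R^D$ is finite and
$|E|>L\dim\Pol_J$, then there are a nonempty $S\subset E$ and a weight
on $S$ such that
\begin{equation}\label{e.3.2}
\langle\Pi_J\delta_y,\delta_y\rangle\geq\frac1{4L}
\ \text{ for all }y\in S,
\qquad\text{and}\qquad
\operatorname{tr}(I-\Pi_{2J})\geq\frac{|S|}2 .
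\end{equation}
\end{lem}

\begin{proof}
Let $S\subset E$ be minimal with respect to the property
$|S|>L\,r_J(S)$. It is nonempty, so $r:=r_J(S)\geq1$. Every proper
subset $A$ of $S$ satisfies $|A|\leq L\,r_J(A)\leq Lr$, and hence
$|S|=Lr+1$. By Lemma \ref{l.3.3}, $r_{2J}(S)\leq2^Dr\leq|S|/2$. This
proves the second inequality in Eq. \eqref{e.3.2} for every weight.
Setting $c:=r/|S|\in[1/(2L),1/L]$, we also have
\begin{equation}\label{e.3.3}
r_J(A)\geq c\,|A|\ \text{ for all }A\subset S,
\text{ with equality for }A=S .
\end{equation}

Fix a basis of $\Pol_J(S)$, and let $\xi_y\in\R^r$ be the column of its
values at $y$. Then $r_J(A)$ is the rank of $\{\xi_y:y\in A\}$. For
$a\in\R^S$ let
\[
G(a):=\sum_{y\in S}e^{a_y}\xi_y\xi_y^{\mathrm{tr}},
\qquad
\Psi(a):=\log\det G(a)-c\sum_{y\in S}a_y .
\]
We claim that $\Psi$ is bounded below. Given $a$, list the points of
$S$ as $y_1,y_2,\dots$ so that $a_{y_i}$ is nonincreasing. Put
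$A_i:=\{y_1,\dots,y_i\}$, and let $B$ be the set of those $y_i$ for
which $r_J(A_i)>r_J(A_{i-1})$. Then $\{\xi_y:y\in B\}$ is a basis of
$\R^r$, and $|B\cap A_i|=r_J(A_i)$. Summation by parts and Eq.
\eqref{e.3.3} give
\[
\sum_{y\in B}a_y-c\sum_{y\in S}a_y
=\sum_{i=1}^{|S|-1}(a_{y_i}-a_{y_{i+1}})\bigl(r_J(A_i)-ci\bigr)\geq0 .
\]
By the Cauchy--Binet formula,
\[
\det G(a)\geq\bigl(\det(\xi_y)_{y\in B}\bigr)^2\prod_{y\in B}e^{a_y}.
\]
There are only finitely many possible sets $B$, so the claim follows.

For each $\gamma>0$ the function $\Psi(a)+\gamma\sqrt{1+|a|^2}$ now
attains its minimum, and at a minimum point $|\nabla\Psi|\leq\gamma$.
Take $\gamma=c/2$, let $a$ be a minimum point, and put
$\rho(y):=e^{a_y}$. Then $G(a)$ is the Gram matrix of the chosen basis,
and therefore
\[
\langle\Pi_J\delta_y,\delta_y\rangle
=e^{a_y}\,\xi_y^{\mathrm{tr}}G(a)^{-1}\xi_y
=c+\frac{\partial\Psi}{\partial a_y}(a)\geq\frac c2\geq\frac1{4L}.
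\qedhere
\]
\end{proof}

\subsection{The counting theorem}

\begin{thm}[Counting theorem]\label{t.3.5}
For every $\varepsilon\in(0,1]$ there exist $\eta\in(0,1]$ and
$C<\infty$, depending only on $\varepsilon$ and $D$, with the following
property. Let $E\subset\R^D$ be finite, and let $f_1,\dots,f_p$ be
$(k,\eta)$--banded functions on $E$ such that
\begin{equation}\label{e.3.4}
\frac1p\sum_{i=1}^p|f_i(y)-f_i(y')|^2\geq\varepsilon
\quad\text{for all }y\neq y'\text{ in }E .
\end{equation}
Then $|E|\leq Ck^D$.
\end{thm}

\begin{proof}
With $L=2^{D+1}$, choose $\nu\in\N$ such that
$\nu^{-2}<\varepsilon/(16L)$. Put $\eta:=\varepsilon/(32L\nu)$ and
$J:=\nu k$. Since $\dim\Pol_J\leq(2\nu k)^D$, it is enough to prove
that $|E|\leq L\dim\Pol_J$. Suppose this fails, and take $S$ and the
weight from Lemma \ref{l.3.4}.

We consider the Fej\'er type mean
\[
A:=\frac1{\nu+1}\sum_{b=0}^{\nu}\Pi_{J+bk}
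=\sum_{a=0}^{\nu+1}\Bigl(1-\frac a{\nu+1}\Bigr)Q_a ,
\]
where $Q_0:=\Pi_J$, $Q_{\nu+1}:=I-\Pi_{2J}$, and
$Q_a:=\Pi_{J+ak}-\Pi_{J+(a-1)k}$ for $1\leq a\leq\nu$. The $Q_a$ are
mutually orthogonal projections with sum $I$. We will estimate the
commutators $[f_i,A]$ in two ways.

First let $f$ be one of the $f_i$. Then
\[
\|[f,A]\|_{\HS}^2
=\sum_{a,b}\frac{(a-b)^2}{(\nu+1)^2}\,\|Q_afQ_b\|_{\HS}^2 .
\]
The terms with $|a-b|\leq1$ add up to at most
$\nu^{-2}\|f\|_{\HS}^2\leq\nu^{-2}|S|$. For $0\leq b\leq\nu-1$, Eq.
\eqref{e.3.1} gives
\[
\sum_{a\geq b+2}\|Q_afQ_b\|_{\HS}^2
\leq\|(I-\Pi_{J+(b+1)k})\,f\,\Pi_{J+bk}\|_{\HS}^2\leq\eta|S| .
\]
Since $f$ is self-adjoint, the terms with $b\geq a+2$ obey the same
bound. Thus
\begin{equation}\label{e.3.5}
\|[f_i,A]\|_{\HS}^2\leq(\nu^{-2}+2\nu\eta)|S|
<\frac{\varepsilon|S|}{8L}\quad\text{for all }i .
\end{equation}

Next put $A_{yy'}:=\langle A\delta_{y'},\delta_y\rangle$. The operators
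$f_i$ are diagonal in the basis $\{\delta_y\}$, so Eq. \eqref{e.3.4}
implies
\[
\frac1p\sum_{i=1}^p\|[f_i,A]\|_{\HS}^2
\geq\varepsilon\sum_{y\neq y'}A_{yy'}^2
=\varepsilon\sum_{y\in S}\Bigl(\langle A^2\delta_y,\delta_y\rangle
-\langle A\delta_y,\delta_y\rangle^2\Bigr).
\]
The last summand is the variance of the spectral measure of $A$ in the
state $\delta_y$. This probability measure has mass
$\langle\Pi_J\delta_y,\delta_y\rangle$ at $1$ and mass
$\langle(I-\Pi_{2J})\delta_y,\delta_y\rangle$ at $0$. Its variance is
half the mean square distance between two independent samples, and so
is at least the product of these two masses. By Eq. \eqref{e.3.2},
\[
\frac1p\sum_{i=1}^p\|[f_i,A]\|_{\HS}^2
\geq\frac{\varepsilon}{4L}\operatorname{tr}(I-\Pi_{2J})
\geq\frac{\varepsilon|S|}{8L}.
\]
This contradicts Eq. \eqref{e.3.5}.
\end{proof}

\section{Meromorphic families of multiplication operators}\label{s.4}

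We now show how bandedness arises from meromorphic dependence on time.
A pole of one solution affects only one diagonal entry of the
multiplication operator. It therefore enters a determinant only once,
whereas the smallness of the operator enters once for each row.

\begin{prop}\label{p.4.1}
Let $\Omega\subset\C$ be a domain containing $[-1,1]$, and let
$t\in\Omega\cap\R$. Let $E\subset\R^D$ be finite, $k\in\N$, and
$\omega,B>0$. For each $y\in E$ let $f(\cdot,y)$ be a meromorphic
function on $\Omega$ which takes values in $[-1,1]$ on $\Omega\cap\R$.
Assume the following.
\begin{enumerate}
\item Every subharmonic $u\leq0$ on $\Omega$ with $u\leq-1$ on $[-1,1]$
satisfies $u(t)\leq-\omega$.
\item For each $y\in E$ there is a holomorphic function $b_y$ on
$\Omega$ such that $|b_y|\leq1$, $|b_yf(\cdot,y)|\leq1$, and
$|b_y(t)|\geq e^{-B}$.
\item For each $s\in[-1,1]$ there is $P_s\in\Pol_k$ such that
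$|f(s,\cdot)-P_s|\leq e^{-k}$ on $E$.
\end{enumerate}
If $\eta\in(0,1]$ and $k\omega\geq2(B+1)/\eta$, then $f(t,\cdot)$ is
$(k,\eta)$--banded.
\end{prop}

\begin{proof}
Fix $S\subset E$, a weight, and $j\geq0$. Let
$\lambda_1\geq\lambda_2\geq\cdots$ be the singular values of
$H:=(I-\Pi_{j+k})f(t,\cdot)\Pi_j$. They are at most $1$. Suppose
$\lambda_p>0$. Choose orthonormal vectors $e_1,\dots,e_p\in\Pol_j(S)$
and orthonormal vectors $e'_1,\dots,e'_p\perp\Pol_{j+k}(S)$ with
$He_a=\lambda_ae'_a$. Let $U$ and $V$ be the $|S|\times p$ matrices of
their coordinates in the basis $\{\delta_y\}$, and define
\[
\Delta(z):=\det\bigl(V^{\mathrm{tr}}\operatorname{diag}(f(z,y))_{y\in S}\,U\bigr).
\]
Then $\Delta(t)=\lambda_1\cdots\lambda_p$. By the Cauchy--Binet
formula,
\[
\Delta(z)=\sum_{A\subset S,\ |A|=p}\det U_A\,\det V_A\prod_{y\in A}f(z,y),
\]
where $U_A$ and $V_A$ consist of the rows indexed by $A$. The same
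formula gives $\sum_A(\det U_A)^2=\sum_A(\det V_A)^2=1$, and hence
$\sum_A|\det U_A\det V_A|\leq1$. It follows from item 2 that
\[
\Phi:=\Delta\prod_{y\in S}b_y
=\sum_A\det U_A\,\det V_A\prod_{y\in A}\bigl(b_yf(\cdot,y)\bigr)
\prod_{y\in S\setminus A}b_y
\]
is holomorphic on $\Omega$, with $|\Phi|\leq1$.

For $s\in[-1,1]$ we have $P_se_a\in\Pol_{j+k}(S)$. Replacing
$f(s,\cdot)$ by $f(s,\cdot)-P_s$ therefore does not change the matrix
which defines $\Delta(s)$. By item 3 this matrix has norm at most
$e^{-k}$, so that $|\Phi(s)|\leq e^{-kp}$. Applying item 1 to
$u=(kp)^{-1}\log|\Phi|$, we obtain
\[
\lambda_p^{\,p}\,e^{-B|S|}\leq|\Phi(t)|\leq e^{-kp\omega}.
\]
Consequently, whenever $p\geq\eta|S|/2$,
\[
\lambda_p\leq\exp(-k\omega+2B/\eta)\leq e^{-2/\eta}\leq\eta/2 .
\]
There are fewer than $\eta|S|/2$ other indices $p$. Therefore
\[
\|H\|_{\HS}^2\leq\frac{\eta|S|}2+\frac{\eta^2|S|}4\leq\eta|S| .\qedhere
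\]
\end{proof}

\section{Separated orbits}\label{s.5}

To apply Theorem \ref{t.3.5} we need many orbits which are separated in
the mean square sense. The following lemma is a version of Katok's
argument \cite{Kat}. We use the Shannon--McMillan--Breiman theorem,
Abramov's formula $h(\varphi_s)=|s|\,h(\varphi_1)$, and the continuity
of entropy along increasing sequences of factors and of partitions; see
\cite{CFS,Wal}.

\begin{lem}\label{l.5.1}
Let $\mu$ be ergodic and $0<h<h_\mu(F)$. There exist $s>0$ and
$\varepsilon\in(0,1]$ with the following property. For each $\beta>0$
and all sufficiently large $T\in\N$, every Borel set $G\subset K$ with
$\mu(G)\geq\beta$ contains a finite set $E$ with $|E|\geq e^{2hsT}$ and
\begin{equation}\label{e.5.1}
\frac1{2T+1}\sum_{t=-T}^{T}|F_x(st)-F_{x'}(st)|^2\geq\varepsilon
\quad\text{for all }x\neq x'\text{ in }E .
\end{equation}
\end{lem}

\begin{proof}
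The map $\varphi_{s_0}$ fails to be ergodic only if the flow has a
nonzero eigenfrequency in $(2\pi/s_0)\Z$. This excludes countably many
values, so we may fix $s_0>0$ with $\varphi_{s_0}$ ergodic. Then
$\varphi_s$ is ergodic for all $s=2^{-a}s_0$, $a\in\N$. As
$a\to\infty$, the $\sigma$--algebras
$\mathcal B_s:=\sigma(F\circ\varphi_{st}:t\in\Z)$ increase and generate
$\mathcal B_F$. Hence
\[
s^{-1}h(\varphi_s|\mathcal B_s)=s_0^{-1}h(\varphi_{s_0}|\mathcal B_s)
\longrightarrow h_\mu(F),
\]
where $h(\,\cdot\,|\mathcal B_s)$ denotes the entropy of the factor.
Fix $s$ for which the left side exceeds $h$.

Translate the dyadic grids of $\R^n$ so that all their hyperplanes are
$F_*\mu$--null. Their pullbacks under $F$ are finite partitions of $K$
which increase and generate $\sigma(F)$. One of these partitions,
$\mathcal Q$, therefore has entropy $H:=h(\varphi_s,\mathcal Q)>sh$.
Let $\gamma:=(H-sh)/3$ and $T':=2T+1$. The \emph{name} of $x$ is the
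word of length $T'$ listing the atoms of $\mathcal Q$ which contain
$\varphi_{st}x$ for $|t|\leq T$.

Choose $\theta\in(0,1/4)$ so small that, for every $T$, at most
$e^{\gamma T'}$ words differ from a given word in at most $2\theta T'$
places. Then choose $\zeta\in(0,1)$ so that $\mu(Z)<\theta$, where $Z$
is the set of $x$ for which $F(x)$ lies within $\zeta$ of a hyperplane
of the grid defining $\mathcal Q$. Let $G_T$ be the set of $x$ such
that
\begin{enumerate}
\item the points with the same name as $x$ have total measure at most
$e^{-(H-\gamma)T'}$;
\item $\varphi_{st}x\in Z$ for at most $\theta T'$ integers $t$ with
$|t|\leq T$.
\end{enumerate}
By the Shannon--McMillan--Breiman theorem, the ergodic theorem, and the
invariance of $\mu$, we have $\mu(G_T)\to1$.

Let $E$ be a maximal subset of $G\cap G_T$ whose points have names
differing pairwise in more than $2\theta T'$ places. Once
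$\mu(G_T)\geq1-\beta/2$, maximality gives
\[
\beta/2\leq\mu(G\cap G_T)\leq|E|\,e^{\gamma T'}e^{-(H-\gamma)T'}
=|E|\,e^{-(sh+\gamma)T'} .
\]
Thus $|E|\geq e^{2hsT}$ for large $T$. If $x\neq x'$ are in $E$, then
for at least $\theta T'$ values of $t$ their names differ and
$\varphi_{st}x\notin Z$. At these times
$|F_x(st)-F_{x'}(st)|\geq\zeta$. This proves Eq. \eqref{e.5.1} with
$\varepsilon=\theta\zeta^2$.
\end{proof}

\section{The entropy inequality}\label{s.6}

The continuations of different orbits need not satisfy any common
bound. We deal with this by narrowing the strip during the small
proportion of time in which an orbit lies outside one of the closed
sets of Notation \ref{n.2.2}.

\subsection{Proof of Theorem \ref{t.1.4}}

\begin{proof}
We may assume $h_\mu(F)>0$. Let $0<h<h_\mu(F)$; it is enough to prove
Eq. \eqref{e.1.1} with $h$ on the left. Take $s$ and $\varepsilon$ from
Lemma \ref{l.5.1}. Replacing $v$ by $sv$ and $h$ by $sh$ divides
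$\tau_F$ by $s$, so we may assume that $s=1$. Fix
$0<w<W<\tau_F(\mu)$, put $D:=d-1$, and let $W_0$ be as in Lemma
\ref{l.2.1}. Let $\eta$ and $C$ be the constants of Theorem
\ref{t.3.5} corresponding to $\varepsilon/(4n)$ and $D$.

\medskip\noindent\emph{Step 1: a transversal.}
As the entropy is positive, there is a point $x_0$ in the support of
$\mu$ with $v(x_0)\neq0$. Let $\psi$ be an analytic embedding of a
neighborhood of $0\in\R^D$ into $M$, transverse to $v$, with
$\psi(0)=x_0$. The functions
\[
f^i(t,y):=F^i(\varphi_t\psi(y)),\qquad1\leq i\leq n,
\]
are real analytic near $[-1,1]\times\{0\}$. Hence there are
$r_0,C_0>0$ such that, for $t\in[-1,1]$, they are holomorphic in $y$
and bounded by $C_0$ on the polydisc $|y|_\infty<r_0$. By Cauchy's
estimate, the homogeneous part of degree $j$ of $f^i(t,\cdot)$ is
bounded by $C_0(|y|_\infty/r_0)^j$. We may therefore choose
$\sigma\in(0,1)$ so small that:
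\begin{enumerate}
\item[(a)] for all $t\in[-1,1]$ and $k\in\N$, the function
$f^i(t,\cdot)$ differs from its Taylor polynomial of degree $k$ by at
most $e^{-k}$ on $|y|_\infty<\sigma$;
\item[(b)] $|F_x(t)-F_x(t')|\leq\sqrt\varepsilon/4$ whenever $x\in K$
and $|t-t'|<\sigma$;
\item[(c)] the map $(t,y)\mapsto\varphi_t\psi(y)$ is a diffeomorphism
of $(-\sigma,\sigma)^{d}$ onto a neighborhood $O$ of $x_0$.
\end{enumerate}
In particular $\mu(O)>0$. We write the points of $K\cap O$ as
$x=\varphi_{t(x)}\psi(y(x))$. Then $\psi(y(x))\in K$, and
\begin{equation}\label{e.6.1}
f^i(t,y(x))=F^i_x(t-t(x))\quad\text{for all }t\in\R .
\end{equation}

\medskip\noindent\emph{Step 2: the choice of orbits.}
Fix $\ell\in\N$. By Lemma \ref{l.2.3} there is an $N$ such that
$K':=K(\ell,W,N)$ satisfies $\mu(K\setminus K')\leq\mu(O)/(6\ell)$. Let
$m$ be a large integer, put $T:=m\ell$, and define
\[
I(x):=\{j\in\Z:|j|\leq m,\ \varphi_{j\ell}x\notin K'\}.
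\]
The mean of $|I(x)|$ is at most $m\mu(O)/(2\ell)$. By Markov's
inequality the set
\[
G:=\{x\in K\cap O:|I(x)|\leq m/\ell\}
\]
has measure at least $\mu(O)/2$. Apply Lemma \ref{l.5.1} to $G$, and
sort the resulting points according to the value of $I(x)$. We obtain a
set $I$ with $|I|\leq m/\ell$, and a set $E'\subset G$ satisfying Eq.
\eqref{e.5.1}, such that $I(x)=I$ for all $x\in E'$ and
$|E'|\geq2^{-2m-1}e^{2hT}$.

By (b), Eq. \eqref{e.6.1}, and the triangle inequality, distinct points
$x,x'\in E'$ satisfy
\begin{equation}\label{e.6.2}
\frac1{n(2T+1)}\sum_{i=1}^n\sum_{t=-T}^T
|f^i(t,y(x))-f^i(t,y(x'))|^2\geq\frac\varepsilon{4n}.
\end{equation}
Thus $y(\cdot)$ is injective on $E'$, and the set
$E:=y(E')\subset\R^D$ satisfies
\begin{equation}\label{e.6.3}
|E|\geq2^{-2m-1}e^{2hT}.
\end{equation}

\medskip\noindent\emph{Step 3: the domain.}
For $|j|\leq m$ define
\[
R_j:=\begin{cases}
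j\ell+R(\ell+3,W)&\text{if }j\notin I,\\
j\ell+R(\ell+3,W_0)&\text{if }j\in I,
\end{cases}
\qquad\text{and}\qquad\Omega:=\bigcup_{|j|\leq m}R_j .
\]
With the constants of Lemma \ref{l.2.4}, put
\[
\alpha:=c(w,W)\,e^{-\pi\ell/(2w)},\qquad
\alpha_0:=c(W_0/2,W_0)\,e^{-\pi\ell/W_0},\qquad
\omega:=\alpha^m\alpha_0^{m/\ell}.
\]
Let $u\leq0$ be subharmonic on $\Omega$. Suppose $u\leq-a<0$ on
$[j\ell-1,j\ell+1]$. By Lemma \ref{l.2.4}, on
$[(j-1)\ell-1,(j+1)\ell+1]$ we have $u\leq-\alpha a$ if $j\notin I$,
and $u\leq-\alpha_0a$ if $j\in I$. Starting from $j=0$, every point of
$[-T,T]$ is reached in at most $m$ such steps, of which at most
$m/\ell$ use an index in $I$. Hence item 1 of Proposition \ref{p.4.1}
holds for all $t\in[-T,T]$. We also note that
\begin{equation}\label{e.6.4}
\frac1T\log\frac1\omega\leq\frac\pi{2w}+\frac{C_1}\ell,
\end{equation}
where $C_1$ depends only on $w$, $W$, and $W_0$.

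\medskip\noindent\emph{Step 4: the denominators.}
Let $x\in E'$ and $y=y(x)$. By Eq. \eqref{e.6.1}, for real $z$,
\[
f^i(z,y)=F^i_{\varphi_{j\ell}x}(z-t(x)-j\ell).
\]
If $j\notin I$ and $z\in R_j$, then $z-t(x)-j\ell\in R(\ell+4,W)$. So
$f^i(\cdot,y)$ extends meromorphically to $R_j$ by Notation
\ref{n.2.2}. If $j\in I$, it extends holomorphically to $R_j$ by Lemma
\ref{l.2.1}. A nonempty intersection of two of these rectangles is
convex and meets $\R$. The extensions therefore define a single
meromorphic function on $\Omega$.

Consider the monic polynomial
\[
Q_y(z):=\prod_{|j|\leq m,\ j\notin I}q_{\varphi_{j\ell}x}(z-t(x)-j\ell).
\]
Its degree is at most $N':=N(2m+1)$. Each of its linear factors has
modulus at least $W_0$ on $\R$. For $m$ large, independently of $x$,
each has modulus at most $m^2$ on $\Omega$. By Notation \ref{n.2.2} and
Lemma \ref{l.2.1}, both $Q_y$ and $Q_yf^i(\cdot,y)$ are then
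holomorphic on $\Omega$ and bounded by $(N+2)m^{2N'}$. Put
$b_y:=Q_y/((N+2)m^{2N'})$. On $\R$ we have
\[
|b_y|\geq\frac{(W_0/m^2)^{N'}}{N+2}\geq e^{-m^2}
\]
for large $m$. Thus item 2 of Proposition \ref{p.4.1} holds with
$B=m^2$.

\medskip\noindent\emph{Step 5: the count.}
Item 3 of Proposition \ref{p.4.1} holds for every $k$, by (a). Take
\[
k:=\Bigl\lceil\frac{2(m^2+1)}{\eta\,\omega}\Bigr\rceil .
\]
Then $f^i(t,\cdot)$ is $(k,\eta)$--banded on $E$ for all $i$ and all
$|t|\leq T$. Theorem \ref{t.3.5}, together with Eqs. \eqref{e.6.2} and
\eqref{e.6.3}, gives
\[
2^{-2m-1}e^{2hT}\leq|E|\leq Ck^{d-1}.
\]
Take logarithms, divide by $2T=2m\ell$, and let $m\to\infty$. By Eq.
\eqref{e.6.4},
\[
h\leq\frac{\log2}\ell+\frac{d-1}2\Bigl(\frac\pi{2w}+\frac{C_1}\ell\Bigr).
\]
Letting $\ell\to\infty$ gives $h\leq(d-1)\pi/(4w)$. Since
$w<\tau_F(\mu)$ was arbitrary, the theorem follows.
\end{proof}

\begin{rem}\label{r.6.1}
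The analyticity of $F$ cannot be weakened to smoothness. If $M$ is
compact and $F$ is an embedding, then for large $a$ the map
\[
\widetilde F:=\sqrt{a/\pi}\int_\R e^{-at^2}\,F\circ\varphi_t\,dt
\]
is a $C^\infty$ embedding, because each derivative of $\varphi_t$ grows
at most exponentially in $t$. Every $\widetilde F_x$ is entire,
whatever the entropy of the flow.
\end{rem}

\section{Applications and sharpness}\label{s.7}

\subsection{Proof of Theorem \ref{t.1.6}}

\begin{proof}
By the variational principle \cite{Wal}, $\htop(K)$ is the supremum of
the entropies of the ergodic invariant measures of the flow on $K$. For
a generating $F$ these entropies are the numbers $h_\mu(F)$, so Eq.
\eqref{e.1.2} follows from Theorem \ref{t.1.4}. Under the Painlev\'e
property the inclusion map has $\tau_F\equiv\infty$, and hence
$\htop(K)=0$. Finally, by the Birkhoff--Smale theorem (see \cite{KH}),
a transverse homoclinic orbit gives rise to a compact invariant set of
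positive entropy.
\end{proof}

\subsection{Proof of Theorem \ref{t.1.7}}

\begin{proof}
Regard $X$ as a real analytic manifold with the flow $\varphi_t$,
$t\in\R$. The set $K:=\bigcup_{0\leq t\leq1}\varphi_t(K_0)$ is compact
and invariant. Let $\iota=[Z_0:\dots:Z_N]$ be the injective holomorphic
map into projective space. Let $F$ consist of the real and imaginary
parts of the functions
\[
\frac{Z_a\overline{Z_b}}{|Z_0|^2+\dots+|Z_N|^2},\qquad0\leq a,b\leq N .
\]
Then $F$ is an injective observable. For $x\in K$, the holomorphic
curve $z\mapsto\iota(\varphi_zx)$ may be written as
$[g_0(z):\dots:g_N(z)]$, where the $g_a$ are entire and have no common
zero. The functions $g_a^*(z):=\overline{g_a(\bar z)}$ are also entire.
The components of $F_x$ are linear combinations of the restrictions to
$\R$ of the meromorphic functions $g_ag_b^*/\sum_cg_cg_c^*$. Therefore
$\tau_F\equiv\infty$, and Eq. \eqref{e.1.2} shows that $\varphi_1$ has
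zero entropy on $K$, and hence on $K_0$.
\end{proof}

\subsection{Proof of Corollary \ref{c.1.8}}

\begin{proof}
Suppose $\int e^{2W|\xi|}d\sigma_f(\xi)=C^2<\infty$ for some $W>0$.
Since $|W\xi|^j\leq j!\,e^{W|\xi|}$, we have
\[
\|v^jf\|_{L^2(\mu)}=\Bigl(\int\xi^{2j}\,d\sigma_f(\xi)\Bigr)^{1/2}
\leq C\,j!\,W^{-j}.
\]
Thus $\sum_j w^j|v^jf|/j!$ is integrable for every $w\in(0,W)$. For
$\mu$--a.e. $x$, the Taylor series $\sum_j(v^jf)(x)z^j/j!$ of $f_x$
therefore has radius of convergence at least $W$. By invariance, for
$\mu$--a.e. $x$ the same holds for the Taylor series of $f_x$ at every
rational time. The corresponding discs cover $\Sigma_W$, so
$\tau_f(\mu)\geq W$. Theorem \ref{t.1.4} now gives
$2W\leq(d-1)\pi/(2h_\mu(f))$.
\end{proof}

\subsection{Proof of Proposition \ref{p.1.5}}

\begin{proof}
Write $d=2p+1$. Let $A$ be the direct sum of $p$ copies of
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, acting on
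$\mathbb T^{2p}=\R^{2p}/\Z^{2p}$, and put
$\lambda:=\log\frac{3+\sqrt5}2$. Then $\|A^k\|=e^{\lambda|k|}$ for
$k\in\Z$. Let $M$ be the quotient of $\mathbb T^{2p}\times\R$ by the
relation $(y,t+1)\sim(Ay,t)$. Let $v:=\partial_t$, and let $\mu$ be
Lebesgue measure. This suspension flow is ergodic and has entropy
$p\lambda$.

Put $\chi(z):=\exp(\kappa-\kappa\cosh\lambda z)$, where $\kappa>0$ is
so large that $\sum_{k\neq0}\chi(k)<1=\chi(0)$. For $1\leq a\leq2p$
define
\[
\Theta_a(y,t):=\sum_{k\in\Z}\chi(t-k)\exp\bigl(2\pi i\,(A^ky)_a\bigr).
\]
For complex $y$ and $t$, the modulus of the $k$th term is at most
\[
\exp\Bigl(\kappa-\kappa\cos(\lambda\Im t)\cosh\bigl(\lambda(\Re t-k)\bigr)
+2\pi e^{\lambda|k|}|\Im y|\Bigr).
\]
The series therefore converges uniformly in a complex neighborhood of
each real point. For real $y$ it converges locally uniformly for
$|\Im t|<\pi/(2\lambda)$. Since $\Theta_a(y,t+1)=\Theta_a(Ay,t)$, each
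$\Theta_a$ is a real analytic function on $M$. Let $F$ consist of the
real and imaginary parts of $e^{2\pi it},\Theta_1,\dots,\Theta_{2p}$.
Then $\tau_F\geq\pi/(2\lambda)$ everywhere.

To see that $F$ is generating, let $x$ be represented by $(y,t)$ with
$0\leq t<1$. The function $F_x$ determines $t$, and then the sequences
$(\Theta_a(y,j))_{j\in\Z}$. These are the convolutions of the bounded
sequences $(\exp(2\pi i(A^ky)_a))_{k\in\Z}$ with $(\chi(k))_{k\in\Z}$.
By the choice of $\kappa$, this convolution operator is invertible on
$\ell^\infty(\Z)$. So $F_x$ determines $y$ as well. We conclude that
\[
h_\mu(F)\,\tau_F(\mu)\geq p\lambda\cdot\frac\pi{2\lambda}
=\frac{(d-1)\,\pi}4,
\]
and Theorem \ref{t.1.4} gives the reverse inequality.
\end{proof}

\section{Future directions and questions}\label{s.8}

We close with some questions which our method leaves unanswered.

\begin{enumerate}
\item In even dimensions, can the factor $(d-1)/2$ which multiplies
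$\pi/(2\tau_F(\mu))$ in Eq. \eqref{e.1.1} be replaced by $(d-2)/2$? It
is natural to expect that the smaller of the stable and unstable
dimensions of $\mu$ suffices.

\item Some authors allow isolated single valued essential singularities
in the Painlev\'e property. Proposition \ref{p.4.1} does not apply to
these. Does the entropy still vanish?

\item Does Theorem \ref{t.1.7} hold on every K\"ahler manifold? Our
proof needs enough meromorphic functions to separate orbits.
\end{enumerate}

\end{document}
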